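\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb,dsfont}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\1}{\mathds{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}

\title[]{An upper bound on the kinetic energy of fermions with semiclassical constant and optimal gradient term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1958, March and Young showed that on the line the lowest kinetic energy of fermions with density $\rho$ is at most the Thomas-Fermi energy plus the von Weizs\"acker energy. We extend their inequality to all dimensions and keep both constants optimal. The Thomas-Fermi integral $\int\rho^{1+2/d}$ is replaced by its H\"older majorant $(\int\rho)^{1-1/d}(\int\rho^3)^{1/d}$. For a homogeneous magnetic field in $\R^3$ we obtain the strong-field Thomas-Fermi functional itself. Both results come from an operator-valued version of the March-Young construction.
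\end{abstract}

\maketitle

The exclusion principle makes it expensive to put many fermions in a small region. For a given density $\rho\ge0$ on $\R^d$, the cost is measured by
$$
T(\rho)=\inf\big\{\Tr(-\Delta\gamma)\;:\;0\le\gamma\le1,\ \rho_\gamma=\rho\big\}.
$$
Here $\gamma$ runs over trace class operators on $L^2(\R^d,\C^q)$, $q$ counts the spin states, and $\rho_\gamma(x)=\Tr_{\C^q}\gamma(x,x)$. The two classical approximations of $T(\rho)$ are the von Weizs\"acker energy $\int|\nabla\sqrt\rho|^2$ and the Thomas-Fermi energy $K_d^{\rm cl}\int\rho^{1+2/d}$, where
$$
K_d^{\rm cl}=\frac{d}{d+2}\cdot\frac{4\pi^2}{(q\omega_d)^{2/d}},\qquad \omega_d=|\{x\in\R^d:|x|\le1\}|.
$$

The first is a lower bound on $T(\rho)$, by the Hoffmann-Ostenhof inequality \cite{HO-77}. Lieb and Thirring \cite{LieThi-76} proved that a multiple of the second is also a lower bound, and conjectured that the factor is one for $d\ge3$; see \cite{ReaSch-26,Lifting-26} for recent progress. Nam \cite{Nam-18} obtained the factor $1-\eps$ after subtracting a large multiple of the von Weizs\"acker energy, and Seiringer and Solovej \cite{SeiSol-23} reduced this multiple.

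The corresponding question about upper bounds is older. March and Young \cite{MarYou-58} proved for $d=1$ that
\begin{equation}\label{eq:MY}
T(\rho)\le K_d^{\rm cl}\int_{\R^d}\rho^{1+2/d}+\int_{\R^d}|\nabla\sqrt\rho|^2 .
\end{equation}
In higher dimensions \eqref{eq:MY} is a conjecture; see \cite{Lieb-83,LewLieSei-19}. Lewin, Lieb and Seiringer \cite{LewLieSei-20} proved the counterpart of Nam's inequality,
\begin{equation}\label{eq:LLS}
T(\rho)\le(1+\eps)K_d^{\rm cl}\int_{\R^d}\rho^{1+2/d}+\frac{C_d}{\eps}\int_{\R^d}|\nabla\sqrt\rho|^2,\qquad 0<\eps\le1,
\end{equation}
in which neither constant has the conjectured value.

We prove a bound in which both constants have the conjectured values, in every dimension.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and let $0\le\rho\in L^3(\R^d)$ with $\sqrt\rho\in H^1(\R^d)$. Then
\begin{equation}\label{eq:main}
T(\rho)\le K_d^{\rm cl}\Big(\int_{\R^d}\rho\Big)^{1-1/d}\Big(\int_{\R^d}\rho^3\Big)^{1/d}+\int_{\R^d}|\nabla\sqrt\rho|^2 .
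\end{equation}
Neither of the constants $K_d^{\rm cl}$ and $1$ can be decreased, however much the other one is increased.
\end{theorem}

For $d\le3$ the assumption $\rho\in L^3$ follows from Sobolev's inequality. For $d=1$, \eqref{eq:main} is the March-Young inequality. For $d\ge2$ it falls short of \eqref{eq:MY}, which we do not prove. To describe the difference, put $N=\int\rho$ and write $\langle f\rangle=N^{-1}\int f\rho$. The leading terms in \eqref{eq:MY} and \eqref{eq:main} are, respectively,
$$
K_d^{\rm cl}N\langle\rho^{2/d}\rangle\qquad\text{and}\qquad K_d^{\rm cl}N\langle\rho^2\rangle^{1/d}.
$$
They differ by one application of Jensen's inequality, and the gap is of second order in the fluctuation of $\rho$. For Gaussian densities their ratio is $1.15\ldots$ if $d=2$ and $1.24\ldots$ if $d=3$. In comparison, the standard trial state, a free Fermi sea multiplied on both sides by $\sqrt{\rho/\|\rho\|_\infty}$, gives the leading term $K_d^{\rm cl}N\|\rho\|_\infty^{2/d}$. This has an error of first order and is infinite for unbounded densities.

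Theorem \ref{thm:main} has a direct spectral consequence. Take $q=1$, let $-\Delta+V$ have a normalized ground state $0\le\varphi\in H^1(\R^d)$, and let $E_1\le E_2\le\dots$ be its min-max values. We have $E_1+\dots+E_n\le\Tr[(-\Delta+V)\gamma]$ whenever $0\le\gamma\le1$ and $\Tr\gamma=n$. Hence \eqref{eq:main} with $\rho=n\varphi^2$ gives
\begin{equation}\label{eq:gaps}
\sum_{j=1}^n(E_j-E_1)\le K_d^{\rm cl}\,n^{1+2/d}\Big(\int_{\R^d}\varphi^6\Big)^{1/d},\qquad n\ge1.
\end{equation}
Formally, the choice $\varphi=|\Omega|^{-1/2}\1_\Omega$ turns \eqref{eq:gaps} into Kr\"oger's sharp bound \cite{Kroger-92} on sums of Neumann eigenvalues. Bounds on such gaps by integral norms of $\varphi$, without the semiclassical constant, were obtained on compact manifolds by Colbois, El Soufi and Savo \cite{ColElSSav-15}.

In a homogeneous magnetic field our method gives a local functional. Write $x=(t,y)\in\R\times\R^2$ and, for $B>0$, let
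$$
H_B=-\partial_t^2+(-i\nabla_y+A(y))^2-B,\qquad A(y)=\tfrac B2(-y_2,y_1).
$$
This is the Pauli operator with the spin in its favorable direction.

\begin{theorem}\label{thm:magnetic}
Let $B>0$ and let $\rho\ge0$ with $\sqrt\rho\in H^1(\R^3)$. Then there is an operator $0\le\gamma\le1$ on $L^2(\R^3)$ with $\rho_\gamma=\rho$ and
\begin{equation}\label{eq:magnetic}
\Tr(H_B\gamma)\le\frac{4\pi^4}{3B^2}\int_{\R^3}\rho^3+\int_{\R^3}|\nabla\sqrt\rho|^2 .
\end{equation}
\end{theorem}

The first term on the right is the kinetic energy of strong-field Thomas-Fermi theory \cite{LieSolYng-94}. It agrees with the full magnetic Thomas-Fermi kinetic energy when $\rho\le B^{3/2}/(\sqrt2\pi^2)$. In that regime, \eqref{eq:magnetic} is therefore the exact magnetic analogue of \eqref{eq:MY}. By Lieb's variational principle \cite{Lieb-81}, both theorems give upper bounds on many-body ground state energies with repulsive pair interactions, once the external and Hartree terms are added.

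The proof of \eqref{eq:MY} for $d=1$ uses the orbitals
\begin{equation}\label{eq:orbitals}
\sqrt{\rho(t)}\,\exp\Big(i\lambda\int_{-\infty}^t\rho(s)\dd s\Big).
\end{equation}
Harriman \cite{Harriman-81} and Lieb \cite{Lieb-83} used them in $\R^d$, with a one-dimensional marginal of $\rho$ in the phase. All particles then share one transversal state, and the energy grows like $N^3$ instead of $N^{1+2/d}$. One can also compose plane waves with a map whose Jacobian is $\rho$. The energy then involves the whole differential of that map, and the semiclassical constant is lost unless the map is conformal.

We use many transversal states at once and let the phase in \eqref{eq:orbitals} be a unitary operator which mixes them. Let $\gh$ be a separable Hilbert space. For a trace class operator $\Gamma=\sum_j|u_j\rangle\langle u_j|$ on $L^2(\R,\gh)$, with $u_j$ not necessarily orthogonal, put
$$
R_\Gamma(t)=\sum_j|u_j(t)\rangle\langle u_j(t)| .
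$$
This operator-valued density is characterized by $\Tr(W\Gamma)=\int\Tr_\gh[W(t)R_\Gamma(t)]\dd t$ for all bounded operator-valued multiplication operators $W$. It is thus independent of the decomposition, and the sum over $j$ may be replaced by an integral. Our main tool says that the exclusion principle can be imposed on an arbitrary state for exactly the one-dimensional Thomas-Fermi energy.

\begin{theorem}\label{thm:op}
Let $\Gamma\ge0$ be a trace class operator on $L^2(\R,\gh)$ with $\Tr(-\partial_t^2\Gamma)<\infty$. Then there is a trace class operator $0\le\gamma\le1$ such that $R_\gamma=R_\Gamma$ and
\begin{equation}\label{eq:op}
\Tr(-\partial_t^2\gamma)=\Tr(-\partial_t^2\Gamma)+\frac{\pi^2}{3}\int_\R\Tr_\gh\big[R_\Gamma(t)^3\big]\dd t .
\end{equation}
\end{theorem}

The idea of reaching higher dimensions through an operator-valued inequality on the line is due to Laptev and Weidl \cite{LapWei-00}. Theorem \ref{thm:op} complements the recent lower bound of Read and Schulz \cite{ReaSch-26},
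$$
\Tr(-\partial_t^2\gamma)\ge\frac{\pi^2}{4}\int_\R\Tr_\gh\big[R_\gamma(t)^3\big]\dd t,\qquad 0\le\gamma\le1.
$$
Their proof uses the integral of the Gram matrix $P(t)$ defined below, whereas we use its time-ordered exponential. The bound $\gamma\le1$ then becomes a Bessel inequality for a first order system. We prove it by the Herglotz function argument familiar from Weyl-Titchmarsh theory; see e.g.\ \cite[Chapter 9]{Atkinson-64}.

Inner products are linear in the second argument, and $\gS^p$ denotes the Schatten class with norm $\|\cdot\|_{\gS^p}$. Traces involving unbounded nonnegative operators are meant in the sense of quadratic forms.

\medskip

\noindent
{\bf Proof of Theorem \ref{thm:op}.} We first construct $\gamma$ and then show that $\gamma\le1$.

\medskip

\noindent
{\bf Step 1.} Write $\Gamma=\sum_{j\ge1}|u_j\rangle\langle u_j|$ and let $(e_j)$ be the standard basis of $\ell^2$. Define $F(t):\ell^2\to\gh$ by $F(t)e_j=u_j(t)$. Then $F(t)F(t)^*=R_\Gamma(t)$ and
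$$
\int_\R\|F(t)\|_{\gS^2}^2\dd t=\Tr\Gamma,\qquad \int_\R\|F'(t)\|_{\gS^2}^2\dd t=\Tr(-\partial_t^2\Gamma).
$$
Thus $F\in H^1(\R,\gS^2)$, so $F$ is bounded and continuous. The Gram matrix
$$
P(t)=F(t)^*F(t)\ge0
$$
is bounded and continuous in trace norm, and $\int\|P(t)\|\dd t\le\Tr\Gamma$. It has the same nonzero eigenvalues as $R_\Gamma(t)$. In particular, the last integral in \eqref{eq:op} is finite.

For $\lambda\in\R$, let $U_\lambda(t)$ be the operator on $\ell^2$ which solves
$$
U_\lambda'(t)=i\lambda P(t)U_\lambda(t),\qquad U_\lambda(-\infty)=1 .
$$
Since $\|P\|$ is integrable, $U_\lambda(t)$ is given by a norm convergent Dyson series and is continuous in $(\lambda,t)$. Since $P(t)$ is self-adjoint, $U_\lambda(t)$ is unitary. We define
\begin{equation}\label{eq:gamma}
v_{\lambda,j}(t)=F(t)U_\lambda(t)e_j,\qquad
\gamma=\frac1{2\pi}\int_{-\pi}^{\pi}\sum_{j\ge1}|v_{\lambda,j}\rangle\langle v_{\lambda,j}|\dd\lambda\ \ge 0 .
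\end{equation}
By unitarity,
$$
\sum_j|v_{\lambda,j}(t)\rangle\langle v_{\lambda,j}(t)|=F(t)U_\lambda(t)U_\lambda(t)^*F(t)^*=R_\Gamma(t)
$$
for every $\lambda$. Hence $\gamma$ is trace class and $R_\gamma=R_\Gamma$.

Next, $v_{\lambda,j}'=(F'+i\lambda FP)U_\lambda e_j$. Using unitarity again, we find
\begin{align*}
\sum_j\|v_{\lambda,j}'(t)\|_\gh^2&=\|F'+i\lambda FP\|_{\gS^2}^2\\
&=\|F'\|_{\gS^2}^2+2\lambda\re\big(i\Tr[(F')^*FP]\big)+\lambda^2\Tr P^3 .
\end{align*}
On $[-\pi,\pi]$ the mean of $\lambda$ is $0$ and the mean of $\lambda^2$ is $\pi^2/3$. Averaging over $\lambda$ and integrating over $t$ gives \eqref{eq:op}.

\medskip

\noindent
{\bf Step 2.} Fix $f\in L^2(\R,\gh)$. Then $F^*f\in L^1(\R,\ell^2)$, and \eqref{eq:gamma} gives
\begin{equation}\label{eq:form}
\langle f,\gamma f\rangle=\frac1{2\pi}\int_{-\pi}^\pi\Big\|\int_\R U_\lambda(t)^*F(t)^*f(t)\dd t\Big\|_{\ell^2}^2\dd\lambda .
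\end{equation}
We show that the right side is at most $\|f\|_{L^2}^2$, even if $\lambda$ is integrated over all of $\R$.

For $z\in\C$, let $w_z:\R\to\ell^2$ be the bounded solution of
$$
w_z'(t)=izP(t)w_z(t)+F(t)^*f(t),\qquad w_z(-\infty)=0 .
$$
It is obtained by iterating the corresponding Volterra equation. The $n$-th term of the resulting power series in $z$ is bounded by
$$
\frac{(|z|\Tr\Gamma)^n}{n!}\,\|F^*f\|_{L^1},
$$
uniformly in $t$. Therefore $w_z'$ is integrable, the limit $w_z(+\infty)$ exists, $Fw_z\in L^2(\R,\gh)$, and
$$
m(z)=\int_\R\langle f(t),F(t)w_z(t)\rangle_\gh\dd t
$$
is an entire function. For real $\lambda$, Duhamel's formula reads
$$
w_\lambda(t)=U_\lambda(t)\int_{-\infty}^tU_\lambda(s)^*F(s)^*f(s)\dd s,
$$
so the integrand in \eqref{eq:form} equals $\|w_\lambda(+\infty)\|^2$.

Since $P=F^*F$, we have
$$
\frac{\rm d}{{\rm d}t}\|w_z(t)\|^2=-2(\im z)\|F(t)w_z(t)\|_\gh^2+2\re\langle f(t),F(t)w_z(t)\rangle_\gh .
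$$
Integration over $t\in\R$ yields
\begin{equation}\label{eq:balance}
2\re m(z)=\|w_z(+\infty)\|^2+2(\im z)\|Fw_z\|_{L^2}^2 .
\end{equation}

We use \eqref{eq:balance} in two ways. First, for $b>0$ it gives
$$
b\|Fw_{ib}\|_{L^2}^2\le\re m(ib)\le\|f\|_{L^2}\|Fw_{ib}\|_{L^2}.
$$
Thus $b\|Fw_{ib}\|_{L^2}\le\|f\|_{L^2}$, and consequently
\begin{equation}\label{eq:decay}
b\,\re m(ib)\le\|f\|_{L^2}^2 .
\end{equation}
Second, it shows that $\re m$ is a nonnegative harmonic function on the upper half-plane, continuous up to the boundary, with boundary values $\frac12\|w_\lambda(+\infty)\|^2$. By the Herglotz representation, such a function is at least the Poisson integral of its boundary values. Together with \eqref{eq:decay}, this gives
$$
\frac1{2\pi}\int_\R\frac{b^2}{\lambda^2+b^2}\,\|w_\lambda(+\infty)\|^2\dd\lambda\le b\,\re m(ib)\le\|f\|_{L^2}^2 .
$$
We let $b\to\infty$ and use monotone convergence. In view of \eqref{eq:form}, we obtain $\langle f,\gamma f\rangle\le\|f\|_{L^2}^2$. Hence $\gamma\le1$. \qed

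\medskip

\noindent
{\bf Proof of Theorem \ref{thm:main}.} To prove \eqref{eq:main} we may take $q=1$. Indeed, the general case follows by constructing $\gamma$ for $\rho/q$ and using $\gamma\otimes1_{\C^q}$. We may also assume that $N=\int\rho>0$. Put $\psi=\sqrt\rho$.

If $d=1$, then $K_1^{\rm cl}=\pi^2/3$ and we apply Theorem \ref{thm:op} with $\gh=\C$ and $\Gamma=|\psi\rangle\langle\psi|$. In Steps 1 and 2 we assume $d\ge2$.

\medskip

\noindent
{\bf Step 1.} Write $x=(t,y)\in\R\times\R^{d-1}$ and identify $L^2(\R^d)$ with $L^2(\R,\gh)$, where $\gh=L^2(\R^{d-1})$. Let ${\rm d}\nu(p)=(2\pi)^{1-d}\dd p$ on $\R^{d-1}$. Take a bounded, compactly supported function $r\ge0$ with $\int r\dd\nu=1$, and define
$$
\Gamma=\int_{\R^{d-1}}|\psi e^{ip\cdot y}\rangle\langle\psi e^{ip\cdot y}|\;r(p)\dd\nu(p).
$$
This operator is nonnegative and has density $\rho$, but it need not satisfy $\Gamma\le1$. Since $\psi$ is real, we have $|\nabla(\psi e^{ip\cdot y})|^2=|\nabla\psi|^2+|p|^2\rho$. Hence
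\begin{equation}\label{eq:source}
\Tr(-\Delta\Gamma)=\int_{\R^d}|\nabla\psi|^2+N\int|p|^2r(p)\dd\nu(p).
\end{equation}
The operator-valued density of $\Gamma$ is
$$
R_\Gamma(t)=\psi(t,\cdot)\,r(-i\nabla_y)\,\psi(t,\cdot).
$$
The Kato-Seiler-Simon inequality \cite[Theorem 4.1]{Simon-05} states that on $L^2(\R^n)$
$$
\|g(y)h(-i\nabla)\|_{\gS^s}^s\le(2\pi)^{-n}\|g\|_{L^s}^s\|h\|_{L^s}^s,\qquad 2\le s<\infty .
$$
With $n=d-1$ and $s=6$, it gives
\begin{equation}\label{eq:KSS}
\Tr_\gh\big[R_\Gamma(t)^3\big]=\big\|\psi(t,\cdot)\sqrt r(-i\nabla_y)\big\|_{\gS^6}^6\le\int_{\R^{d-1}}\rho(t,y)^3\dd y\int r^3\dd\nu .
\end{equation}

Let $0\le\gamma\le1$ be the operator provided by Theorem \ref{thm:op}. Since $R_\gamma=R_\Gamma$, we have $\rho_\gamma=\rho$ and
$$
\Tr(-\Delta_y\gamma)=\int_\R\Tr_\gh[-\Delta_yR_\Gamma(t)]\dd t=\Tr(-\Delta_y\Gamma).
$$
Combining this with \eqref{eq:op}, \eqref{eq:source} and \eqref{eq:KSS}, we arrive at
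\begin{equation}\label{eq:general-r}
T(\rho)\le\int_{\R^d}|\nabla\psi|^2+N\int|p|^2r\dd\nu+\frac{\pi^2}3\int_{\R^d}\rho^3\int r^3\dd\nu .
\end{equation}

\medskip

\noindent
{\bf Step 2.} We take for $r$ the marginal of a Fermi ball. Define $\rho_0>0$ and $k>0$ by
$$
\rho_0^2=\frac1N\int_{\R^d}\rho^3,\qquad \frac{\omega_dk^d}{(2\pi)^d}=\rho_0,
$$
and let $r(p)=(\pi\rho_0)^{-1}(k^2-|p|^2)_+^{1/2}$. Then
\begin{align*}
r(p)&=\frac1{2\pi\rho_0}\int_\R\1(\xi^2+|p|^2\le k^2)\dd\xi,\\
\frac{\pi^2}3\rho_0^2\,r(p)^3&=\frac1{2\pi\rho_0}\int_\R\xi^2\,\1(\xi^2+|p|^2\le k^2)\dd\xi .
\end{align*}
After integration against $\nu$, the right sides become averages over the ball of radius $k$ in $\R^d$. The square of each coordinate has average $k^2/(d+2)$ on this ball. Therefore
$$
\int r\dd\nu=1,\qquad \int|p|^2r\dd\nu=\frac{(d-1)k^2}{d+2},\qquad \frac{\pi^2}3\rho_0^2\int r^3\dd\nu=\frac{k^2}{d+2}.
$$
Since $\int\rho^3=N\rho_0^2$, the last two terms of \eqref{eq:general-r} add up to
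$$
\frac d{d+2}\,k^2N=K_d^{\rm cl}N\rho_0^{2/d}=K_d^{\rm cl}N^{1-1/d}\Big(\int_{\R^d}\rho^3\Big)^{1/d}.
$$
This proves \eqref{eq:main}.

\medskip

\noindent
{\bf Step 3.} It remains to prove optimality, for arbitrary $d,q\ge1$. Suppose that \eqref{eq:main} holds with constants $a$ and $b$ in place of $K_d^{\rm cl}$ and $1$. Take $\sigma\ge0$ with $\int\sigma=1$ such that $\sqrt\sigma$ is smooth and supported in the open unit cube. Then
\begin{equation}\label{eq:test}
T(N\sigma)\le aN^{1+2/d}\Big(\int\sigma^3\Big)^{1/d}+bN\int|\nabla\sqrt\sigma|^2\qquad\text{for all }N>0 .
\end{equation}
The Hoffmann-Ostenhof inequality gives $T(N\sigma)\ge N\int|\nabla\sqrt\sigma|^2$. Letting $N\to0$ in \eqref{eq:test}, we find $b\ge1$.

The Berezin-Li-Yau inequality \cite{Berezin-72,LiYau-83} states that $T(\rho)\ge K_d^{\rm cl}|\Omega|^{-2/d}(\int\rho)^{1+2/d}$ if $\rho$ vanishes outside $\Omega$. Hence $T(N\sigma)\ge K_d^{\rm cl}N^{1+2/d}$. Letting $N\to\infty$ in \eqref{eq:test}, we find $a(\int\sigma^3)^{1/d}\ge K_d^{\rm cl}$. Finally, we let $\sigma$ tend in $L^3$ to the indicator function of the cube and conclude that $a\ge K_d^{\rm cl}$. \qed

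\medskip

\noindent
{\bf Proof of Theorem \ref{thm:magnetic}.} On $\gh=L^2(\R^2)$ we have
$$
(-i\nabla_y+A)^2-B=D^*D,\qquad D=(-i\partial_{y_1}+A_1)-i(-i\partial_{y_2}+A_2).
$$
The kernel of $D$ is the lowest Landau level. Let $\Pi$ be the projection onto it and let $(\phi_m)$ be its standard orthonormal basis, which satisfies $\sum_m|\phi_m(y)|^2=B/(2\pi)$. With $\psi=\sqrt\rho$, put
$$
\Gamma=\frac{2\pi}B\sum_m|\psi\phi_m\rangle\langle\psi\phi_m|,\qquad\text{so that}\qquad R_\Gamma(t)=\frac{2\pi}B\,\psi(t,\cdot)\,\Pi\,\psi(t,\cdot).
$$
The density of $\Gamma$ is $\rho$. Since $\psi$ is real and $D\phi_m=0$, we have $|D(\psi\phi_m)|=|\nabla_y\psi||\phi_m|$. Therefore
$$
\Tr(H_B\Gamma)=\int_{\R^3}|\nabla\psi|^2 .
$$
The operators $\psi\Pi\psi$ and $\Pi\rho\Pi$ have the same nonzero eigenvalues. Applying Jensen's inequality in an eigenbasis of the latter, we get
$$
\Tr_\gh\big[R_\Gamma(t)^3\big]\le\Big(\frac{2\pi}B\Big)^3\Tr_\gh\big[\Pi\,\rho(t,\cdot)^3\,\Pi\big]=\frac{4\pi^2}{B^2}\int_{\R^2}\rho(t,y)^3\dd y .
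$$
The operator $\gamma$ from Theorem \ref{thm:op} satisfies $R_\gamma=R_\Gamma$. Hence $\rho_\gamma=\rho$ and $\Tr(D^*D\gamma)=\Tr(D^*D\Gamma)$. Now \eqref{eq:magnetic} follows from \eqref{eq:op}. \qed

\medskip

We end with a heuristic comment on what separates \eqref{eq:main} from the conjecture \eqref{eq:MY}. In our trial state the transversal momenta have the same distribution $r$ at every point, and only the momentum in the direction $t$ adjusts to the local density. The local Fermi sea is thus an ellipsoid, and it is a ball where $\rho=\rho_0$. In the lowest Landau band the transversal motion is frozen anyway, which explains why nothing is lost in Theorem \ref{thm:magnetic}.

\end{document}
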